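\documentclass[12pt,oneside,a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\sech}{sech}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\renewcommand{\d}{{\,\mathrm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
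\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}

\title[A Lyapunov proof of stochastic orbital stability]{A Lyapunov proof of orbital stability in the stochastic parametrically forced nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gnann, Westdorp and van Winden proved that a linearly stable solitary wave of the parametrically forced nonlinear Schr\"odinger equation survives multiplicative noise of strength $\sigma$ for a time which is exponential in $\sigma^{-2}$.
We give a short proof of this theorem by using a Strichartz norm of the linearized flow as a Lyapunov functional.
Its dissipation absorbs the nonlinearity, so that It\^o's formula reduces the theorem to a scalar differential inequality.
The proof needs no stochastic Strichartz estimates, no asymptotic expansion and no resetting of the phase.
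It also yields a continuously differentiable phase and exponential relaxation of the initial perturbation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The parametrically forced nonlinear Schr\"odinger equation}
Pulses in an optical fiber whose losses are compensated by phase-sensitive amplifiers are described by the parametrically forced nonlinear Schr\"odinger (PFNLS) equation
\begin{equation}
    \label{eq:pfnls}
    \partial_t u = i\Delta u + Lu + i\kappa\abs{u}^2u,
    \qquad Lu \coloneqq -i\nu u - \epsilon(\gamma u - \mu\overline{u}),
\end{equation}
for a complex-valued function $u$ of $(x,t) \in \R\times\R^+$.
The parameters are $\nu\in\R$ and $\epsilon,\gamma,\mu,\kappa>0$.
If $\cos(2\theta)=\gamma/\mu$ and $\ell>0$ satisfies $\ell^2=\nu+\epsilon\mu\sin(2\theta)$, then the solitary wave
\begin{equation}
    \label{eq:soliton}
    u^*(x) = \ell\sqrt{2/\kappa}\,\sech(\ell x)\,e^{i\theta}
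\end{equation}
and its translates are stationary solutions.
The stability theory for the branch $\sin(2\theta)>0$ is due to Kapitula and Sandstede~\cite{KS}.
In the stable regime, the linearized flow decays exponentially in all directions except the translation mode $u^*_x$ (see Section~\ref{sec:linear}).

\subsection{A stochastic equation}
To model phase noise in the fiber, Gnann, Westdorp and van Winden~\cite{GWW} consider
\begin{equation}
    \label{eq:strat}
    \d u = [i\Delta u + Lu + i\kappa\abs{u}^2u]\d t - i\sigma u\circ(\phi * \d W).
\end{equation}
Here $\d W$ is a real space-time white noise, $\phi\in L^2(\R;\R)$, the product is taken in the Stratonovich sense, and $\sigma>0$ is the noise strength.
Since no derivatives of $\phi$ or $u(0)$ are assumed, the analysis has to take place in $L^2(\R;\C)$.
The cubic term does not map this space into itself, and the linear flow does not improve Sobolev regularity.

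\subsection{Orbital stability}
The main theorem of~\cite{GWW} (Proposition~3.7 and Corollary~3.8 there) is that $u^*$ is orbitally stable for exponentially long times.
If $\norm{u(0)-u^*}_{L^2}$ is at most a small multiple of $\eps$, and $0<\sigma\le\eps\le\eps'$, then
\begin{equation}
    \label{eq:intro}
    \PP\Bigl[\,\sup_{t\in[0,T]}\norm{u(t)-u^*(\cdot+a(t))}_{L^2}\ge\eps\Bigr] \le CTe^{-c\eps^2/\sigma^2}
\end{equation}
for a suitable phase process $a$.
The purpose of this paper is to give a simpler proof of that theorem.
The well-posedness and second-order expansion theorems of~\cite{GWW} are separate results, which we neither use nor reprove.

The proof in~\cite{GWW} has four stages.
First, the stochastic Strichartz estimate of Brze\'zniak and Millet~\cite{BM} is proved with sharp growth in the moments, using Seidler's inequality for stochastic integrals in $2$-smooth Banach spaces~\cite{Seidler}.
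Second, deterministic and stochastic Strichartz estimates are transferred to both spectral components of the linearized semigroup, in part by the factorization method.
Third, the solution is expanded in $\sigma$ on a fixed time interval, and the remainder is controlled by a bootstrap argument.
Finally, the expansion is restarted around a new translate of $u^*$ on each successive interval.

Van Winden~\cite{vW} later gave a concise and general version of the restarting argument.
It rests on subgaussian maximal estimates for stochastic convolutions, and it assumes a locally Lipschitz nonlinearity, so it does not cover~\eqref{eq:strat} in $L^2$.
For earlier results on exponential timescales in other equations, see~\cite{HH20,MacLaurin}.

We replace all four stages by one energy estimate.
Let $Q(t)$ be the linearized flow with its translation mode damped, and put
\begin{equation*}
    V(f) = \int_0^\infty \bigl(\norm{Q(t)f}_{L^2}^6 + \norm{Q(t)f}_{L^6}^6\bigr) \d t.
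\end{equation*}
By Strichartz's $L^6$ inequality, $V$ is a continuous polynomial on $L^2$ which is comparable to $\norm{f}_{L^2}^6$.
Along the linear flow, however, it decreases at the stronger rate $\norm{f}_{L^2}^6+\norm{f}_{L^6}^6$.
The nonlinearity changes $V$ at a rate of at most
\begin{equation*}
    C\norm{f}_{L^2}^5\bigl(\norm{f}_{L^6}^2+\norm{f}_{L^6}^3\bigr),
\end{equation*}
and this is absorbed by the dissipation whenever $\norm{f}_{L^2}$ is small, however large $\norm{f}_{L^6}$ may be.
After an application of It\^o's formula, only a real-valued martingale is left to estimate.

Integrating a power of the norm along a semigroup is a classical way to build Lyapunov functionals, see Datko~\cite{Datko} and Pazy~\cite{Pazy}.
The bounded map from initial data into a Strichartz space is also the starting point of~\cite{BM}.
What we add is the observation that including the Strichartz norm in the functional closes the nonlinear estimate pointwise in time.

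\subsection{Phase tracking}
Our phase solves a random ordinary differential equation which pulls it towards the position of the wave.
This device, and its combination with It\^o's formula and a stopping time, is due to Stannat~\cite{Stannat} and Kr\"uger and Stannat~\cite{KrSt}.
We use the variant based on the spectral projection, as in Eichinger, Gnann and Kuehn~\cite{EGK}.
The argument of~\cite{Stannat} takes the squared $L^2$-norm as its Lyapunov functional.
It therefore needs parabolic dissipation and an immediately contractive linear flow; the latter restriction is discussed in~\cite{HH19}.
With $V$, neither property is needed.

\subsection{Outline}
Section~\ref{sec:prelim} fixes the setting and lists the known facts which we use.
The results are stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proof}.
The proof of~\eqref{eq:intro} is complete at the end of Section~\ref{sec:prooforb}.
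Section~\ref{sec:proofbrown} recovers the estimates of~\cite{GWW} for their explicit first-order phase.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Notation and conventions}
We abbreviate $L^p_x=L^p(\R;\C)$ and $H^s_x=H^s(\R;\C)$, and treat all spaces as real vector spaces.
The inner product of $L^2_x$ is $\langle f,g\rangle=\Real\int f\overline{g}\d x$, and the same bracket denotes the pairing of $H^{-2}_x$ with $H^2_x$.
A norm without subscript is the $L^2_x$-norm, or the corresponding norm of a linear or multilinear map.
We write $\norm{\cdot}_{\mathrm{HS}}$ for the Hilbert--Schmidt norm, $D$ for the Fr\'echet derivative, and $\cT_hf=f(\cdot+h)$ for translations.
The constants $C,c>0$ may change from line to line.
They depend only on the parameters in~\eqref{eq:pfnls} and on $\norm{\phi}$.

\subsection{Stochastic set-up}
Let $W$ be a cylindrical Wiener process in $L^2(\R;\R)$, on a filtered probability space satisfying the usual conditions.
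Put $\Phi g=\phi*g$ and $\beta=\norm{\phi}$.
For $f\in L^2_x$, the operator $f\Phi$ has kernel $f(x)\phi(x-y)$, so
\begin{equation}
    \label{eq:hs}
    \norm{f\Phi}_{\mathrm{HS}}=\beta\norm{f}.
\end{equation}
As in~\cite{GWW}, equation~\eqref{eq:strat} is understood in its It\^o form
\begin{equation}
    \label{eq:ito}
    \d u = [i\Delta u + Lu + i\kappa\abs{u}^2u - \tfrac12\sigma^2\beta^2u]\d t - i\sigma u\Phi\d W,
    \qquad u(0)=u^*+v_0.
\end{equation}
Let $S(t)=e^{it\Delta}$ be the free Schr\"odinger group, which is unitary on $L^2_x$.

\begin{definition}
\label{def:solution}
A \emph{solution} of~\eqref{eq:ito} is an adapted process $u$ with continuous paths in $L^2_x$ such that, almost surely, $\abs{u}^2u\in L^1(0,t;L^2_x)$ and
\begin{equation*}
    u(t)=S(t)u(0)+\int_0^tS(t-s)[Lu+i\kappa\abs{u}^2u-\tfrac12\sigma^2\beta^2u]\d s-i\sigma\int_0^tS(t-s)u\Phi\d W(s)
\end{equation*}
for all $t\ge0$.
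\end{definition}

Our estimates hold for every solution in this sense, and in particular for those considered in~\cite{GWW}.
No a priori bound on $u$ is assumed.

We use two tools from stochastic analysis.
The first is It\^o's formula for a real function on a Hilbert space which, together with its first two derivatives, is uniformly continuous on bounded sets~\cite[Chapter~4]{DPZ}.
The second is the exponential martingale inequality~\cite[Chapter~IV]{RY}.
If $Z$ is a real continuous local martingale with $Z(0)=0$ and quadratic variation $[Z]$, then
\begin{equation}
    \label{eq:bernstein}
    \PP\Bigl[\,\sup_{t\le T}Z(t)\ge r,\ [Z]_T\le q\Bigr]\le e^{-r^2/(2q)}, \qquad r,q>0.
\end{equation}
This is the maximal inequality for the supermartingale $\exp(pZ-\frac12p^2[Z])$ with $p=r/q$.
For real processes, $\d X\le\d X'$ means that $X'-X$ is nondecreasing.

\subsection{The Strichartz estimate}
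The only dispersive input is the inequality of Strichartz~\cite{Strichartz},
\begin{equation}
    \label{eq:strichartz}
    \norm{S(\cdot)f}_{L^6(\R;L^6_x)}\le C\norm{f}, \qquad f\in L^2_x.
\end{equation}

\subsection{Solitary waves and linear stability}
\label{sec:linear}
The linearization of~\eqref{eq:pfnls} at $u^*$ is
\begin{equation*}
    \cL f=i\Delta f+Lf+i\kappa\bigl(2\abs{u^*}^2f+(u^*)^2\overline{f}\bigr), \qquad f\in H^2_x.
\end{equation*}
It is a bounded perturbation of $i\Delta$, so it generates a $C_0$-semigroup $P(t)$ on $L^2_x$.
Throughout, $u^*$ is \emph{linearly stable} in the following sense.
There are $\alpha>0$ and a bounded linear functional $\cP\colon L^2_x\to\R$ with $\cP u^*_x=1$ such that the projection $\Pi^0f=(\cP f)u^*_x$ satisfies
\begin{equation}
    \label{eq:linstab}
    P(t)\Pi^0=\Pi^0P(t)=\Pi^0, \qquad \norm{P(t)(I-\Pi^0)}\le Ce^{-\alpha t}, \qquad t\ge0.
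\end{equation}

\begin{remark}
This is the same deterministic input as in~\cite{GWW}, where it is quoted from~\cite{KS} for $\mu>\gamma$ and $\sin(2\theta)>0$.
The analysis in~\cite{KS} is perturbative, and~\eqref{eq:linstab} does restrict the parameters further.
For instance, if $\nu=0$, the essential spectrum of $\cL$ contains $\epsilon(\mu-\gamma)>0$.
Both the proof in~\cite{GWW} and ours apply to the parameters for which~\eqref{eq:linstab} holds.
\end{remark}

Write $\cP f=\langle f,\psi\rangle$ with $\psi\in L^2_x$.
Differentiating $\cP P(t)f=\cP f$ at $t=0$ gives
\begin{equation}
    \label{eq:psi}
    \langle\cL f,\psi\rangle=0
\end{equation}
for $f\in H^2_x$.
Thus $\abs{\langle i\Delta f,\psi\rangle}\le C\norm{f}$, which means that $\psi\in H^2_x$.
By density, \eqref{eq:psi} then holds for all $f\in L^2_x$.

We damp the translation mode by setting $\cA\coloneqq\cL-\Pi^0=i\Delta+B$, where
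\begin{equation}
    \label{eq:B}
    Bf=Lf+i\kappa\bigl(2\abs{u^*}^2f+(u^*)^2\overline{f}\bigr)-\langle f,\psi\rangle u^*_x.
\end{equation}
By~\eqref{eq:linstab}, the semigroup generated by $\cA$ is $Q(t)=P(t)(I-\Pi^0)+e^{-t}\Pi^0$, and
\begin{equation}
    \label{eq:Qdecay}
    \norm{Q(t)}\le Ce^{-\min\{\alpha,1\}t}.
\end{equation}

\section{Main results}
\label{sec:main}

\subsection{The phase process}
Given a solution $u$, we define the phase $a$ and the perturbation $v$ by
\begin{equation}
    \label{eq:phase}
    \dot a(t)=\cP v(t), \qquad a(0)=0, \qquad v(t)\coloneqq\cT_{-a(t)}u(t)-u^*.
\end{equation}
Explicitly, $\dot a=\langle u(t),\cT_a\psi\rangle-\langle u^*,\psi\rangle$.
The right-hand side is continuous in $t$, and globally Lipschitz in $a$ with constant $\norm{u(t)}\norm{\psi_x}$.
Picard iteration therefore gives a unique global solution $a$, which is adapted and has $C^1$ paths.
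Note that $v(0)=v_0$ and $\norm{v(t)}=\norm{u(t)-u^*(\cdot+a(t))}$.

\subsection{Orbital stability}

\begin{theorem}
\label{thm:main}
There are constants $K\ge1$ and $b,k,\eps_0>0$ with the following property.
Let $\sigma>0$, and let $u$ be a solution of~\eqref{eq:ito} with $\norm{v_0}\le\eps_0$ almost surely.
Then for all $T>0$ and $0<\eps\le\eps_0$,
\begin{equation}
    \label{eq:main}
    \PP\bigl[\,\norm{v(t)}\ge Ke^{-bt}\norm{v_0}+\eps\text{ for some }t\le T\,\bigr]
    \le2\lceil T\rceil\exp\Bigl(-\frac{k\eps^2}{\sigma^2\min\{T,1\}}\Bigr).
\end{equation}
\end{theorem}

The initial perturbation need not be small compared with $\eps$.
When it is, we obtain~\eqref{eq:intro}.

\begin{corollary}
\label{cor:long}
If $0<\sigma\le\eps\le\eps_0$ and $\norm{v_0}\le\eps/(2K)$ almost surely, then for every $T>0$,
\begin{equation*}
    \PP\Bigl[\,\sup_{t\in[0,T]}\norm{u(t)-u^*(\cdot+a(t))}\ge\eps\Bigr]\le CTe^{-k\eps^2/(8\sigma^2)}.
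\end{equation*}
\end{corollary}

\subsection{The first-order phase}
On a bounded time interval, the result of~\cite{GWW} also locates the wave by means of the explicit process
\begin{equation}
    \label{eq:a1}
    \sigma a_1(t)\coloneqq\cP\Bigl[v_0-\sigma\int_0^tiu^*\Phi\d W\Bigr].
\end{equation}
The next statement contains Proposition~3.7 and Corollary~3.8 of~\cite{GWW}.
Their condition $\lambda\sigma\le\eps$ appears here with $\lambda=1$.

\begin{proposition}
\label{prop:brown}
There are constants $T,\tilde c_1,\tilde c_2,\eps'>0$ such that, if $0<\sigma\le\eps\le\eps'$ and $\norm{v_0}\le\tilde c_1\eps$ almost surely, then for every integer $N\ge1$,
\begin{subequations}
\label{eq:brown}
\begin{align}
    \label{eq:brown1}
    \PP\bigl[\norm{u(T)-u^*(\cdot+\sigma a_1(T))}\ge\tilde c_1\eps\bigr]&\le4e^{-\tilde c_2\eps^2/\sigma^2},\\
    \label{eq:brown2}
    \PP\Bigl[\,\sup_{t\in[0,T]}\norm{u(t)-u^*(\cdot+\sigma a_1(t))}\ge\eps\Bigr]&\le4e^{-\tilde c_2\eps^2/\sigma^2},\\
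    \label{eq:brown3}
    \PP\Bigl[\,\sup_{t\in[0,NT]}\inf_{h\in\R}\norm{u(t)-u^*(\cdot+h)}\ge\eps\Bigr]&\le4Ne^{-\tilde c_2\eps^2/\sigma^2}.
\end{align}
\end{subequations}
\end{proposition}

\section{Proof of stability}
\label{sec:proof}

\subsection{The Lyapunov functional}
For $f\in L^2_x$, define
\begin{equation*}
    G(f)\coloneqq\norm{f}^6+\norm{f}_{L^6_x}^6\in[0,\infty], \qquad V(f)\coloneqq\int_0^\infty G(Q(t)f)\d t.
\end{equation*}

\begin{lemma}
\label{lem:V}
The functional $V$ is finite and smooth on $L^2_x$, and
\begin{subequations}
\begin{alignat}{2}
    \label{eq:Vbounds}
    V(f)\ge c\norm{f}^6, \qquad \norm{D^jV(f)}&\le C\norm{f}^{6-j}, &\qquad& f\in L^2_x,\ 0\le j\le6,\\
    \label{eq:Vdiss}
    DV(f)[\cA f]&=-G(f), && f\in H^2_x,\\
    \label{eq:Vtransport}
    \abs{DV(f)[\partial_xf]}&\le C\norm{f}^6, && f\in H^1_x.
\end{alignat}
\end{subequations}
\end{lemma}

\begin{proof}
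Let $Y=L^6(0,\infty;L^2_x\cap L^6_x)$, normed by $\norm{y}_Y^6=\int_0^\infty G(y(t))\d t$, so that $V(f)=\norm{Q(\cdot)f}_Y^6$.
Duhamel's formula reads
\begin{equation}
    \label{eq:duhamel}
    Q(t)f=S(t)f+\int_0^tS(t-s)BQ(s)f\d s.
\end{equation}
By Minkowski's inequality and~\eqref{eq:strichartz},
\begin{equation*}
    \norm{Q(\cdot)f}_{L^6(0,\infty;L^6_x)}\le C\norm{f}+C\int_0^\infty\norm{BQ(s)f}\d s.
\end{equation*}
Together with~\eqref{eq:Qdecay}, this gives
\begin{equation}
    \label{eq:QY}
    \norm{Q(\cdot)f}_Y\le C\norm{f}.
\end{equation}
Now $G(f)=\langle f,f\rangle^3+\int(f\overline{f})^3\d x$.
By H\"older's inequality and~\eqref{eq:QY}, $V$ is therefore the restriction to the diagonal of a bounded real $6$-linear form on $L^2_x$.
This proves smoothness and the upper bounds in~\eqref{eq:Vbounds}.
The lower bound holds because $\norm{Q(t)f}\ge(1-Ct)\norm{f}$ by~\eqref{eq:duhamel}.

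If $f\in H^2_x$, then $t\mapsto Q(t)f$ is differentiable in $L^2_x$ and continuous in $H^2_x\subset L^6_x$.
Differentiating $V(Q(h)f)=\int_h^\infty G(Q(t)f)\d t$ at $h=0$ gives~\eqref{eq:Vdiss}.

Finally, the semigroup $Q_h(t)=\cT_{-h}Q(t)\cT_h$ also satisfies~\eqref{eq:Qdecay}.
Its generator is $i\Delta+B_h$, where $B_h$ is given by~\eqref{eq:B} with $u^*$ and $\psi$ translated by $-h$.
Since $u^*$ is a Schwartz function and $\psi\in H^1_x$, we have $\norm{B_h-B}\le C\abs{h}$.
Applying Minkowski's inequality and~\eqref{eq:QY} to
\begin{equation*}
    Q_h(t)f-Q(t)f=\int_0^tQ(t-s)(B_h-B)Q_h(s)f\d s
\end{equation*}
yields $\norm{Q_h(\cdot)f-Q(\cdot)f}_Y\le C\abs{h}\norm{f}$.
The norm of $Y$ is invariant under spatial translation, so $V(\cT_hf)=\norm{Q_h(\cdot)f}_Y^6$.
Hence $\abs{V(\cT_hf)-V(f)}\le C\abs{h}\norm{f}^6$.
Dividing by $\abs{h}$ and letting $h\to0$ proves~\eqref{eq:Vtransport}.
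\end{proof}

\subsection{The energy inequality}
We first write down the equation for $v$.
A mild solution is a weak solution, so~\eqref{eq:ito} holds in integrated form in $H^{-2}_x$.
For a Schwartz function $\zeta$, apply It\^o's formula to $\langle u^*+v,\zeta\rangle=\langle u,\cT_a\zeta\rangle$, which is a smooth function of $(a,u)\in\R\times H^{-2}_x$.
There is no second-order term, since this function is linear in $u$ and $a$ has $C^1$ paths.
Thus
\begin{equation*}
    \d v=\cT_{-a}\d u-\dot a\,(u^*_x+\partial_xv)\d t.
\end{equation*}
Since $u^*$ is stationary for~\eqref{eq:pfnls} and $\dot a\,u^*_x=\Pi^0v$, we obtain, in $H^{-2}_x$,
\begin{equation}
    \label{eq:v}
    \d v=[\cA v-\dot a\,\partial_xv+R]\d t+\Sigma\d W,
\end{equation}
where
\begin{equation*}
    R=i\kappa\bigl(2u^*\abs{v}^2+\overline{u^*}v^2+\abs{v}^2v\bigr)-\tfrac12\sigma^2\beta^2(u^*+v),
    \qquad \Sigma g=-i\sigma\cT_{-a}(u\,\Phi g).
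\end{equation*}
By Definition~\ref{def:solution} and H\"older's inequality, $\norm{R}$ is locally integrable in time.
Whenever $\norm{v}\le1$, H\"older's inequality and~\eqref{eq:hs} give
\begin{equation}
    \label{eq:coeff}
    \abs{\dot a}\le C\norm{v}, \qquad \norm{R}\le C\bigl(G(v)^{1/3}+G(v)^{1/2}+\sigma^2\bigr), \qquad \norm{\Sigma}_{\mathrm{HS}}\le C\sigma.
\end{equation}

\begin{lemma}
\label{lem:energy}
There is $\rho\in(0,1]$, independent of $u$ and $\sigma$, such that up to the stopping time $\tau\coloneqq\inf\{t\ge0:\norm{v(t)}\ge\rho\}$ we have
\begin{equation}
    \label{eq:energy}
    \d V(v)\le\bigl[-\tfrac12G(v)+C\sigma^2\norm{v}^4\bigr]\d t+\d M.
\end{equation}
Here $M$ is a real continuous martingale with $M(0)=0$ and $\d[M]\le C\sigma^2\norm{v}^{10}\d t$.
\end{lemma}

\begin{proof}
Let $\rho\le1$ and $M(t)=\int_0^{t\wedge\tau}DV(v)[\Sigma\d W]$.
The bound on $[M]$ follows from~\eqref{eq:Vbounds} and~\eqref{eq:coeff}.

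To justify It\^o's formula we regularize in the usual way.
The operators $J_n=e^{\Delta/n}$ map $H^{-2}_x$ into $H^2_x$ and commute with $\partial_x$.
On $L^2_x$ they are contractions which converge strongly to $I$.
By~\eqref{eq:v}, the process $v_n=J_nv$ satisfies, in $L^2_x$,
\begin{equation*}
    \d v_n=[\cA v_n-\dot a\,\partial_xv_n+J_nR+r_n]\d t+J_n\Sigma\d W, \qquad r_n\coloneqq J_nBv-BJ_nv.
\end{equation*}
It\^o's formula, Lemma~\ref{lem:V} and~\eqref{eq:coeff} give, up to time $\tau$,
\begin{align*}
    \d V(v_n)\le{}&\bigl[-G(v_n)+C\norm{v}^7+C\norm{v}^5(\norm{R}+\norm{r_n})+C\sigma^2\norm{v}^4\bigr]\d t\\
    &+DV(v_n)[J_n\Sigma\d W].
\end{align*}
Let $n\to\infty$.
Before time $\tau$, we have $v_n\to v$ and $r_n\to0$ in $L^2_x$, pointwise and boundedly.
The stochastic integrands also converge pointwise and boundedly.
By Doob's inequality, a subsequence of the stopped stochastic integrals therefore converges to $M$ locally uniformly, almost surely.
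Since $G$ is lower semicontinuous on $L^2_x$, Fatou's lemma gives
\begin{equation*}
    \d V(v)+G(v)\d t\le C\bigl[\norm{v}^7+\norm{v}^5\norm{R}+\sigma^2\norm{v}^4\bigr]\d t+\d M
\end{equation*}
on every bounded subinterval of $[0,\tau]$.
In particular, $G(v)$ is integrable on such intervals.

It remains to absorb the error terms.
From $\norm{v}\le G(v)^{1/6}$ and $\norm{v}\le\rho\le1$ we get
\begin{equation*}
    \norm{v}^7+\norm{v}^5\bigl(G(v)^{1/3}+G(v)^{1/2}\bigr)\le3\rho\,G(v), \qquad \sigma^2\norm{v}^5\le\sigma^2\norm{v}^4.
\end{equation*}
In view of~\eqref{eq:coeff}, inequality~\eqref{eq:energy} follows by taking $\rho$ small.
\end{proof}

\subsection{Orbital stability}
\label{sec:prooforb}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\delta>0$ and $\vartheta=\min\{T,1\}$, and put $X=(V(v)+\delta^6)^{1/6}$.
None of the constants below depends on $\delta$, $\sigma$ or $T$.
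By~\eqref{eq:Vbounds}, we have $\norm{v}\le CX$, and $\frac12G\ge6bV$ for some $b\in(0,1]$.

By Lemma~\ref{lem:energy}, $V(v)$ is a continuous semimartingale up to time $\tau$.
The function $y\mapsto(y+\delta^6)^{1/6}$ is concave, so It\^o's formula gives $\d X\le\frac16X^{-5}\d V(v)$.
Inserting~\eqref{eq:energy}, and using $V(v)=X^6-\delta^6$ and $X\ge\delta$, we find
\begin{equation*}
    \d X\le\bigl[-bX+b\delta+C\sigma^2\delta^{-1}\bigr]\d t+\d m, \qquad \d m\coloneqq\tfrac16X^{-5}\d M,
\end{equation*}
where $\d[m]\le C\sigma^2\d t$.
Multiply by $e^{bt}$ and integrate.
For $t\le\tau\wedge T$ this gives
\begin{equation}
    \label{eq:X}
    X(t)\le e^{-bt}X(0)+\delta+C\vartheta\sigma^2\delta^{-1}+e^{-bt}Z(t), \qquad Z(t)\coloneqq\int_0^te^{bs}\d m(s).
\end{equation}

For $n=1,\dots,\lceil T\rceil$ we have $[Z]_{n\wedge T}\le C\vartheta\sigma^2e^{2bn}$.
If $e^{-bt}Z(t)\ge\delta$ for some $t\in[n-1,n\wedge T]$, then $Z$ reaches the level $\delta e^{b(n-1)}$ by time $n\wedge T$.
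Applying~\eqref{eq:bernstein} for each $n$ and summing, we obtain
\begin{equation}
    \label{eq:bad}
    \PP\Bigl[\,\sup_{t\le T}e^{-bt}Z(t)\ge\delta\Bigr]\le\lceil T\rceil\exp\Bigl(-\frac{k_0\delta^2}{\vartheta\sigma^2}\Bigr)
\end{equation}
with a constant $k_0\in(0,\log2]$.

Suppose that $\vartheta\sigma^2\le\delta^2$.
Since $X(0)\le C\norm{v_0}+\delta$, it follows from~\eqref{eq:X} that outside the event in~\eqref{eq:bad},
\begin{equation}
    \label{eq:good}
    \norm{v(t)}<K\bigl(e^{-bt}\norm{v_0}+\delta\bigr), \qquad t\le\tau\wedge T,
\end{equation}
with a constant $K\ge1$.
Now choose $\delta=\eps/K$, $k=k_0/K^2$ and $\eps_0=\rho/(K+1)$.
Then~\eqref{eq:good} gives $\norm{v(\tau\wedge T)}<\rho$, so $\tau>T$ by continuity of $v$.
Hence~\eqref{eq:good} holds on all of $[0,T]$, and~\eqref{eq:main} follows from~\eqref{eq:bad}.
In the remaining case $\vartheta\sigma^2>\delta^2$, the right-hand side of~\eqref{eq:main} is at least $2e^{-k_0}\ge1$, and there is nothing to prove.
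\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:long}]
Put $y=k\eps^2/(8\sigma^2)\ge k/8$, and apply Theorem~\ref{thm:main} with $\eps/2$ in place of $\eps$.
For $T\ge1$ the probability is at most $4Te^{-2y}$.
For $T<1$ it is at most
\begin{equation*}
    2e^{-2y/T}\le2e^{-k/(8T)}e^{-y}\le16k^{-1}Te^{-y}. \qedhere
\end{equation*}
\end{proof}

\subsection{The first-order phase}
\label{sec:proofbrown}

\begin{proof}[Proof of Proposition~\ref{prop:brown}]
Fix the constants
\begin{equation*}
    K_1=1+\norm{u^*_x}\norm{\psi}, \qquad \tilde c_1=\frac1{4KK_1}, \qquad T=\frac1b\log\frac1{\tilde c_1},
\end{equation*}
and let $\eps'\le\eps_0$.
Call an event \emph{rare} if its probability is at most $Ce^{-c\eps^2/\sigma^2}$.
By Theorem~\ref{thm:main}, with $\tilde c_1\eps/(4K_1)$ in place of $\eps$, the event
\begin{equation*}
    E=\bigl\{K_1\norm{v(t)}\le\tfrac14(e^{-bt}+\tilde c_1)\eps\text{ for all }t\le T\bigr\}
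\end{equation*}
has a rare complement.
On $E$ we have $\tau>T$, and $\norm{v}+\abs{a}\le C\eps$ on $[0,T]$.

Pair~\eqref{eq:v} with $\psi$.
By~\eqref{eq:psi}, $\langle\cA v,\psi\rangle=-\cP v=-\dot a$.
Integrating and subtracting~\eqref{eq:a1} gives
\begin{equation}
    \label{eq:compare}
    a(t)+\cP v(t)-\sigma a_1(t)=\int_0^t\bigl(\dot a\,\langle v,\psi_x\rangle+\cP R\bigr)\d s+M'(t),
\end{equation}
where
\begin{equation*}
    M'(t)=\sigma\int_0^t\langle iu^*\Phi\d W,\psi\rangle-\sigma\int_0^t\langle iu\Phi\d W,\cT_a\psi\rangle.
\end{equation*}
By~\eqref{eq:hs}, the integrand of $M'$ has norm at most
\begin{equation*}
    \sigma\beta\bigl(\norm{u^*}\norm{\psi-\cT_a\psi}+\norm{u-u^*}\norm{\psi}\bigr)\le C\sigma\bigl(\abs{a}+\norm{v}\bigr).
\end{equation*}
So on $E$ we have $[M']_T\le C\sigma^2\eps^2$, and also $[M]_T\le C\sigma^2\eps^{10}$.
By~\eqref{eq:bernstein}, after removing a rare event from $E$, we may assume that $\sup_{t\le T}\abs{M'(t)}\le\eps^2$ and $M(T)\le\eps^6$.

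Since $\sigma\le\eps$, integrating~\eqref{eq:energy} now gives $\int_0^TG(v)\d t\le C\eps^6$.
Hence $\int_0^T\norm{R}\d t\le C\eps^2$, by~\eqref{eq:coeff} and H\"older's inequality.
The right-hand side of~\eqref{eq:compare} is thus at most $C\eps^2$ in absolute value, and for $t\le T$,
\begin{align*}
    \norm{u(t)-u^*(\cdot+\sigma a_1(t))}
    &\le\norm{v(t)}+\norm{u^*_x}\abs{a(t)-\sigma a_1(t)}\\
    &\le K_1\norm{v(t)}+C\eps^2
    \le\tfrac14(e^{-bt}+2\tilde c_1)\eps,
\end{align*}
provided that $\eps'$ is small enough.
The last expression is less than $\eps$ for all $t$, and equals $\frac34\tilde c_1\eps$ at $t=T$.
Therefore the events in~\eqref{eq:brown1} and~\eqref{eq:brown2} are rare.
Since $\tilde c_1\le1/(2K)$, Corollary~\ref{cor:long} bounds the probability in~\eqref{eq:brown3} by $CNe^{-c\eps^2/\sigma^2}$.

It remains to adjust the prefactors.
Take $C\ge4$ and $c>0$ common to these three bounds, and choose $\eta\in(0,1]$ with $C^\eta=4$.
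Every probability $p$ satisfies $p\le p^\eta$, and $N^\eta\le N$.
So~\eqref{eq:brown} holds with $\tilde c_2=\eta c$.
\end{proof}

\end{document}
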